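\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{defn}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{{\bf i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}

\title{Optimal growth of Sobolev norms for the linear Schr\"odinger equation with vanishing or sign-changing dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip
\centerline{\bf Abstract}
\medskip
{\small We determine how fast a smooth bounded potential can make Sobolev norms grow on the circle when the dispersion coefficient is periodic in time and has zeros of maximal order $m\ge1$. Bourgain's bound $t^{\varepsilon}$ always fails, and the optimal rate is $t^{\kappa s}$ with $\kappa=\frac{m+1}{m+2}$. The bound $t^\varepsilon$ holds for all time-periodic potentials if and only if the mean dispersion, divided by $2\pi$, is Diophantine.}

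\medskip
{\bf Keywords.} Growth of Sobolev norms; dispersion management; small divisors; time reparametrization; positive commutator.

\section{Introduction and main results}

Let $\T=\R/2\pi\Z$, and let $\mathcal V$ be the set of real smooth functions on $\R\times\T$ that are bounded together with all their derivatives. For $V\in\mathcal V$, the equation $\ii u_t+u_{xx}=V(t,x)u$ conserves the $L^2$ norm, and an energy estimate shows that the $H^s$ norm $\|u(t)\|_s$ is $O(|t|^s)$. Bourgain \cite{Bo1,Bo2} proved the much stronger bound
\begin{equation}\label{eps}
\|u(t)\|_s\le C_{s,\varepsilon}(1+|t|)^{\varepsilon}\|u(0)\|_s,\qquad s,\varepsilon>0 .
\end{equation}
It rests on the fact that the gaps between the eigenvalues $j^2$ tend to infinity, so that a smooth potential hardly resonates with high modes.

\textbf{Upper bounds.} Estimates like \eqref{eps} are known for abstract operators with increasing gaps \cite{Ne,MR}, on Zoll manifolds \cite{De1}, and for unbounded perturbations \cite{BGMR,BLM}. For analytic and Denjoy--Carleman potentials see \cite{Wa,WX}. For small quasi-periodic potentials and most frequencies the norms stay bounded \cite{EK}. Closest to our subject is the work of Montalto \cite{Mo}, who proved \eqref{eps} on $\T$ with a variable leading coefficient, provided that this coefficient is bounded below by a positive constant.

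\textbf{Examples of growth.} Bourgain \cite{Bo1} found analytic potentials that cause logarithmic growth. Polynomial growth occurs for operators with constant gaps, such as the harmonic oscillator \cite{De2,Ma}, and for certain random potentials \cite{EKS,HSS}.

\textbf{Time-dependent dispersion.} Consider
\begin{equation}\label{main}
\ii u_t+d(t)u_{xx}=V(t,x)u,\qquad (t,x)\in\R\times\T,
\end{equation}
where $d$ is real, smooth and $1$-periodic. Put
$$D(t)=\int_0^td(t')\dd t',\qquad \alpha=\frac{D(1)}{2\pi}.$$
There are three cases.
\begin{enumerate}
\item[Case 1.] $d$ has no zero. Taking $D(t)$ as the new time makes the dispersion constant and replaces $V$ by $V/d$. Hence \eqref{eps} holds. This change of time is standard; see \cite{CMV}, for example.
\item[Case 2.] $d$ has zeros, all of finite order. This covers every real analytic $d\not\equiv0$ outside Case 1. A typical example is $d(t)=\beta+\cos2\pi t$ with $|\beta|\le1$. Coefficients that change sign are the basis of dispersion management in optical fibers \cite{ZGJT,ASS}.
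\item[Case 3.] $d$ has a zero of infinite order. A typical example is the kicked rotor, where $d$ vanishes whenever $V$ acts. There, rational $\alpha$ leads to quantum resonance \cite{IS}, and some Liouville $\alpha$ to continuous spectrum \cite{CG}.
\end{enumerate}
In Case 2 the change of time is singular, and the results quoted for \eqref{eps} do not apply. To our knowledge, no general bound better than $|t|^s$ was known there, and it was not known whether \eqref{eps} survives. The present paper settles this case; see Table~\ref{tab}.

\begin{table}[ht]\centering
\caption{Largest growth of $\|u(t)\|_s$. The last two rows are proved here.}\label{tab}
\medskip
\begin{tabular}{|l||c|c|}\hline
 & $V\in\mathcal V$ & $V\in\mathcal V_{\rm per}$\\ \hline
Case 1 \cite{Bo2} & at most $t^\varepsilon$ & at most $t^\varepsilon$\\ \hline
Case 2, $\alpha$ Diophantine & $t^{\kappa s}$ & at most $t^\varepsilon$\\ \hline
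Case 2, $\alpha$ rational or Liouville & between $t^{\kappa s-1}$ and $t^{\kappa s}$ & between $t^{\kappa s-1}$ and $t^{\kappa s}$\\ \hline
\end{tabular}
\end{table}

From now on $d$ has no zero of infinite order. Let $m$ be the largest order of its zeros, with $m=0$ in Case 1, and set
$$\rho=\frac1{m+1},\qquad \kappa=\frac1{1+\rho}=\frac{m+1}{m+2}.$$
Let $\mathcal V_{\rm per}$ consist of the $V\in\mathcal V$ that are $1$-periodic in $t$. We call $\alpha$ \emph{Diophantine} if there are $\gamma>0$ and $\nu\ge1$ such that
\begin{equation}\label{dio}
\|k\alpha\|_{\Z}:={\rm dist}(k\alpha,\Z)\ge\gamma k^{-\nu},\qquad k=1,2,\dots
\end{equation}

\begin{The}\label{T1}
Let $m\ge1$.

(1) For every $V\in\mathcal V$ and $s\ge0$ there is $C$ such that all solutions of \eqref{main} satisfy
$$\|u(t)\|_s\le C(1+|t|)^{\kappa s}\|u(0)\|_s,\qquad t\in\R .$$

(2) If $\alpha$ is Diophantine, there are $V\in\mathcal V$ and a smooth solution such that
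$$\limsup_{t\to+\infty}t^{-\kappa s}\|u(t)\|_s>0\qquad\text{for all }s>0.$$

(3) If $\alpha$ is not Diophantine, there is $V\in\mathcal V_{\rm per}$ such that, for all $u(0)$ in a residual subset of $C^\infty(\T)$,
$$\limsup_{t\to+\infty}t^{1-\kappa s}\|u(t)\|_s=\infty\qquad\text{for all }s>0.$$
In particular, for no such $d$ does (1) remain true with a smaller constant in place of $\kappa$.
\end{The}

\begin{The}\label{T2}
Let $m\ge1$. The bound \eqref{eps} holds for every $V\in\mathcal V_{\rm per}$ if and only if $\alpha$ is Diophantine.
\end{The}

\begin{The}\label{T3}
Let $d_0$ be a non-constant real analytic $1$-periodic function with zero mean, and let $V\in\mathcal V_{\rm per}$. There is a set $\mathcal E\subset\R$ of Hausdorff dimension zero such that, for $d=\beta+d_0$ with $\beta\notin\mathcal E$, all solutions of \eqref{main} satisfy
$$\sup_{t\in\R}\|u(t)\|_s\le C_{s,\beta}\|u(0)\|_s,\qquad s\ge0 .$$
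\end{The}

\begin{Rem}
No smallness is required of $V$ or of the oscillation of $d$. Theorem \ref{T1} also holds on the standard torus of any dimension; see Remark \ref{dim}.
\end{Rem}

\begin{Rem}
When $\alpha$ is not Diophantine we determine $\kappa$, but for a fixed $s$ we only locate the largest growth exponent in $[\kappa s-1,\kappa s]$. We prove nothing about Case 3.
\end{Rem}

The proof has four steps.

{\bf Step 1}: A mode of frequency $j$ feels the potential mainly during a time $|j|^{-\rho}$ around each zero of $d$. Thus the evolution over one period is the free one, up to an operator of order $-\rho$. This gives the exponent $\kappa$. Near a zero of order $m$ we use the time $\tau$ with $D=\tau^{m+1}$. Then a derivative in the frequency is, to leading order, a dilation of $\tau$, and dilations preserve the ordering of times. This controls the dependence on the frequency of every term of the Dyson series (Section \ref{Sosc}).

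{\bf Step 2}: For Diophantine $\alpha$, every dyadic range of frequencies contains a long interval without resonances. We cut there and obtain almost invariant projections, which play the role of those in \cite{Ne,Bo2}. Theorem \ref{T3} uses in addition the monotonicity of the quasi-energies in $\beta$, in the spirit of Howland \cite{Ho}. See Section \ref{Sup}.

{\bf Step 3}: For rational $\alpha$ we use a positive commutator, together with the duality between negative and positive Sobolev norms, as Maspero \cite{Ma} does for constant gaps. Our effective Hamiltonian is compact, so Mourre's estimate on an interval is not available. We replace it by a superlinear recursive inequality for a bounded observable. The constants are polynomial in the denominator of $\alpha$, which lets us reach every Liouville number.

{\bf Step 4}: For Diophantine $\alpha$ and non-periodic $V$, we move the solution from the mode $j$ to the mode $j+1$ in time $O(j^\rho)$. A resonant pulse, as in \cite{Ch}, does this approximately, but its errors are not summable in $j$. We reduce them by finitely many linearized corrections, as in local control theory \cite{BL}.

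\section{The evolution over one period}

\subsection{Preliminary}

\subsubsection{Some notations}
Let $e_k=e^{\ii kx}$, $u=\sum\hat u(k)e_k$, $\la k\ra=1+|k|$ and $\|u\|_s^2=\sum\la k\ra^{2s}|\hat u(k)|^2$. We write $(\cdot,\cdot)$ for the scalar product of $H^0$, and $\|\cdot\|$ for its norm and for the corresponding operator norm. Set
$$Pe_k=k^2e_k,\qquad \Lambda e_k=\la k\ra e_k,\qquad Se_k=e_{k+1},\qquad U_0=e^{-2\pi\ii\alpha P}.$$
A sequence $f(k)$ is identified with a diagonal operator, and $\one_J$ is the projection on the modes in $J\subset\Z$. For a function $v$ put $|v|_N=\sum\la l\ra^N|\hat v(l)|$. The letter $\B$ denotes a bounded subset of $C^\infty(\T)$ consisting of real functions with zero mean.

\begin{defn}
A matrix $A$ belongs to $\M^\sigma$ if, for all $N\ge0$,
$$|A|_{\sigma,N}:=\sum_{l\in\Z}\la l\ra^N\sup_{k}\la k\ra^{-\sigma}|A_{k+l,k}|<\infty .$$
\end{defn}

The following facts come from $\la k+l\ra^\sigma\le\la k\ra^\sigma\la l\ra^{|\sigma|}$, and hold uniformly on bounded sets.
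\begin{itemize}
\item $\M^\sigma$ is closed under adjoints, $\M^\sigma\M^{\sigma'}\subset\M^{\sigma+\sigma'}$, and $|\cdot|_{0,N}$ is submultiplicative.
\item Each $A\in\M^\sigma$ maps $H^s$ to $H^{s-\sigma}$ for all real $s$.
\item If $|f(k+1)-f(k)|\le C\la k\ra^{a-1}$ and $A\in\M^\sigma$, then $[f,A]\in\M^{\sigma+a-1}$.
\item $\|\one_IA\one_J\|\le|A|_{0,N}\,{\rm dist}(I,J)^{-N}$.
\end{itemize}

\subsubsection{The propagator}
Subtracting from $V$ its mean in $x$ only multiplies $u(t)$ by a phase, so we assume that this mean is zero. By Lemma \ref{Lone}, the propagator of \eqref{main} satisfies, for $|t-t_0|\le1$,
\begin{equation}\label{one}
\U(t,t_0)=e^{-\ii(D(t)-D(t_0))P}K(t,t_0),\qquad K(t,t_0)-1\ \text{bounded in }\M^{-\rho}.
\end{equation}
Hence it suffices to estimate solutions along an arithmetic progression of times with step $1$. For $V\in\mathcal V_{\rm per}$ we call $U=\U(1,0)$ the monodromy operator. For finite $J\subset\Z$, we let $\U_J$ and $U_J$ be the corresponding unitary matrices on $\ell^2(J)$, obtained by replacing $V$ with $\one_JV\one_J$. They are extended by zero outside $J$.

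\subsubsection{Potentials supported near a zero}
Let $m\ge1$. After a translation in time, $d$ has a zero of order $m$ at $t=0$. Replacing $(u,d,V)$ by $(\bar u,-d,-V)$ if necessary, we may write $D(t)=\tau(t)^{m+1}$ near $0$, with $\tau$ smooth and $\tau'>0$. Fix a real $\chi_0\in C_c^\infty(-1,1)$ that equals $1$ near $0$ and has small support, and put $\chi(t)=\chi_0(\tau(t))\tau'(t)$. All our examples have the form
\begin{equation}\label{kick}
V(t,x)=\sum_{n\in\Z}\chi(t-n)v_n(x),\qquad v_n\in\B .
\end{equation}
Let $K[v]$ be the value at $\tau=1$ of the solution of
\begin{equation}\label{Kv}
\ii\partial_\tau K=\chi_0(\tau)\,e^{\ii\tau^{m+1}P}\,v\,e^{-\ii\tau^{m+1}P}K,\qquad K(-1)=1 .
\end{equation}
Then, with $E=e^{\ii D(-1/2)P}$, which is an isometry of every $H^s$,
\begin{equation}\label{step}
\U(n+\tfrac12,n-\tfrac12)=E^{-1}U_0K[v_n]E .
\end{equation}
Put $y(\lambda)=\int\chi_0(\tau)e^{\ii\lambda\tau^{m+1}}\dd\tau$, so that $y(-\lambda)=\overline{y(\lambda)}$. Since $\chi_0=1$ near $0$, scaling and integration by parts give, for every $N$,
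\begin{equation}\label{y}
y(\lambda)=y_*\lambda^{-\rho}+O(\lambda^{-N}),\qquad\lambda\to+\infty .
\end{equation}
Here $y_*=\int_\R e^{\ii\tau^{m+1}}\dd\tau$ equals $2\Gamma(1+\rho)e^{\ii\pi\rho/2}$ for odd $m$ and $2\Gamma(1+\rho)\cos\frac{\pi\rho}2$ for even $m$. In both cases $y_*\ne0$. Write
$$K[v]=1-\ii Y+Q,\qquad Y_{jk}=\hat v(j-k)\,y(j^2-k^2).$$
Lemma \ref{Lkey} shows that, for $v\in\B$,
\begin{equation}\label{key}
\begin{aligned}
|Y|_{-\rho,N}+|[S,Y]|_{-1-\rho,N}&\le C_N|v|_{N+2},\\
|Q|_{-3\rho/2,N}+|[S,Q]|_{-1-3\rho/2,N}&\le C_N|v|_{N+2}^2 .
\end{aligned}
\end{equation}

\subsection{The abstract results}

\begin{The}[Polynomial bound]\label{A1}
Let $E_n$ be diagonal unitary operators, and let $K_n$ be unitary with $K_n-1$ bounded in $\M^{-\rho}$. Then for all $s\in\R$ and $n\ge1$,
$$\|(E_nK_n\cdots E_1K_1)^{\pm1}\|_{H^s\to H^s}\le C_sn^{\kappa|s|},$$
where $C_s$ does not depend on the $E_n$.
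\end{The}

\begin{The}[Almost invariant projections]\label{A2}
Let $\alpha$ be Diophantine and $V\in\mathcal V_{\rm per}$. For every large integer $R$ there is an orthogonal projection $\Pi_R$ such that, for all $N$,
$$\one_{|k|\le R}\le\Pi_R\le\one_{|k|\le2R},\qquad\|[U,\Pi_R]\|\le C_NR^{-N}.$$
\end{The}

\begin{The}[Resonant transport]\label{A3}
Let $m\ge1$ and $\theta=\frac12+\rho$. Given $\B$ and $N\ge2$, there is $C$ with the following property. Let $a/q$ be a reduced fraction, and let $v\in\B$ satisfy
\begin{equation}\label{hyp}
\hat v(\pm q)=c\in(0,1],\qquad \hat v(l)=0\quad\text{for all other $l$ with }q\mid l^2 .
\end{equation}
Put $U=e^{-2\pi\ii(a/q)P}K[v]$ and $M=C(q/c)^C$. Then for every multiple $R\ge M$ of $q$ there are a unit vector $w\in{\rm span}(e_R,e_{R+q})$ and an integer $n$ such that
$$1\le n\le MR^{1+\rho},\qquad\|U^{-n}w\|_{-N}\ge M^{-1}R^{-\theta}.$$
\end{The}

\begin{The}[Transfer to the next mode]\label{A4}
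Let $m\ge1$ and let $\alpha$ be Diophantine. There are $\B$ and $C$ such that, for every large $j$, one can find $n\le Cj^\rho$, functions $v_0,\dots,v_{n-1}\in\B$ and a number $z$ with $|z|=1$ for which
$$\|U_0K[v_{n-1}]\cdots U_0K[v_0]\,e_j-ze_{j+1}\|\le j^{-2}.$$
\end{The}

\section{Proof of the upper bounds}\label{Sup}

\subsection{Proof of Theorem \ref{A1}}
Let $s\ge1$ and $b=(1+\rho)/(2s)\in(0,1]$. For $K=K_n$ we have
\begin{equation}\label{comm}
K^*\Lambda^{2s}K-\Lambda^{2s}=K^*[\Lambda^{2s},K-1]\in\M^{2s-1-\rho}.
\end{equation}
If $\|u\|=1$, interpolation gives
$$\|Ku\|_s^2-\|u\|_s^2\le C\|u\|_{s(1-b)}^2\le C\|u\|_s^{2(1-b)}.$$
By concavity of $X\mapsto X^b$, we get $\|Ku\|_s^{2b}\le\|u\|_s^{2b}+C$. The $E_n$ preserve all Sobolev norms. After $n$ steps the $H^s$ norm is therefore at most $(\|u\|_s^{2b}+Cn)^{1/(2b)}$, and $1/(2b)=\kappa s$. The same argument applies to $K_n^*$, hence to the inverse product. Interpolation with $s=0$ covers $0<s<1$, and duality covers $s<0$. \qed

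\subsection{Proof of Theorem \ref{A2}}
Put $\eta=R^{-\rho/2}$ and $L=\lfloor R^{\rho/(7\nu)}\rfloor$. The sign $\approx$ means equality up to an error $O(R^{-N})$ for every $N$.

{\bf An interval without resonances.} We claim that there is an interval of integers $J=\{|k-j_0|\le2L\}\subset(R,2R)$ such that
\begin{equation}\label{sep}
\|\alpha(j^2-k^2)\|_\Z\ge\eta\qquad\text{for all distinct }j,k\in J .
\end{equation}
For $j>k$ write $j^2-k^2=ln$, with $1\le l\le4L$ and $n=j+k\in[2R,4R]$. Call $(l,n)$ bad if $\|\alpha ln\|_\Z<\eta$. If $(l,n)$ and $(l,n')$ are bad and $n\ne n'$, then \eqref{dio} gives $l|n-n'|>(\gamma/2\eta)^{1/\nu}$. So there are $O(L+RL^2\eta^{1/\nu})$ bad pairs. Each of them excludes at most $4L+1$ values of $j_0$. In total $o(R)$ values are excluded, which proves the claim.

{\bf Local eigenvectors.} By Lemma \ref{Lone},
$$U_J={\rm diag}(\lambda_j)+B,\qquad\lambda_j=e^{-2\pi\ii\alpha j^2},\qquad|B|_{0,N}\le C_NR^{-\rho}.$$
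By \eqref{sep} the $\lambda_j$ are at least $4\eta$ apart, while $\|B\|<\eta$ for large $R$. Hence $U_J$ has exactly one eigenvalue within distance $\eta$ of each $\lambda_j$. Let $\psi_j$, $j\in J$, be the corresponding orthonormal eigenvectors. For $k\ne j$ the eigenvalue equation gives $|\hat\psi_j(k)|\le(3\eta)^{-1}|\widehat{B\psi_j}(k)|$. Thus $X=\|\la k-j\ra^N\hat\psi_j(k)\|_{\ell^2}$ satisfies $X\le1+C_NR^{-\rho/2}X$, and
\begin{equation}\label{loc}
|\hat\psi_j(k)|\le2\la k-j\ra^{-N}\qquad\text{for }R\ge R_N .
\end{equation}

{\bf The projection.} Let $\Pi^+$ be the orthogonal projection on the span of the $e_k$ with $k<j_0-2L$ and of the $\psi_j$ with $j\le j_0$. Then $\one_{k\le R}\le\Pi^+\le\one_{k\le2R}$. Put $F=\Pi^+-\one_{k\le j_0}$ and $J'=\{|k-j_0|\le L\}$. By \eqref{loc},
$$F\approx\one_{J'}F\one_{J'}.$$
Split a unit vector as $u=u_-+u_0+u_+$, where $u_0$ is supported in $|k-j_0|\le3L/2$, and $u_-$ and $u_+$ are supported to the left and to the right of this interval. Since $U\in\M^0$,
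$$U\Pi^+u_-\approx Uu_-\approx\Pi^+Uu_-,\qquad U\Pi^+u_+\approx0\approx\Pi^+Uu_+ .$$
Up to a negligible error, $\Pi^+u_0$ is also supported in $|k-j_0|\le3L/2$. On $\ell^2(J)$ the projection $\Pi^+$ commutes with $U_J$. So Lemma \ref{Ltrunc} gives
$$U\Pi^+u_0\approx U_J\Pi^+u_0=\Pi^+U_Ju_0\approx\Pi^+Uu_0 .$$
Hence $[U,\Pi^+]\approx0$. The same construction on $-J$ gives a projection $\Pi^-$ with $\one_{k<-2R}\le\Pi^-\le\one_{k<-R}$ and $[U,\Pi^-]\approx0$. Take $\Pi_R=\Pi^+-\Pi^-$. \qed

\subsection{The bound $t^\varepsilon$ for periodic potentials}\label{Seps}
Let $\alpha$ be Diophantine and $V\in\mathcal V_{\rm per}$. Theorem \ref{A2} gives $\|[U^n,\Pi_R]\|\le C_N|n|R^{-N}$. Hence
$$\|\one_{|k|>2R}U^nu\|\le\|\one_{|k|>R}u\|+\min(1,C_N|n|R^{-N})\|u\| .$$
Square, multiply by $R^{2s}$ and sum over large dyadic $R$. For $N>s>0$ we get
$$\|U^nu\|_s\le C\|u\|_s+C|n|^{s/N}\|u\|.$$
Since $N$ is arbitrary, \eqref{eps} holds.

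\subsection{Measure estimate and proof of Theorem \ref{T3}}
For dyadic $R$ put $J_1=\{|k|\le4R\}$ and $J_2=\{8R\le|k|\le256R\}$. The unitary matrices $U_J$ are analytic in $\beta\in\R$, and
$$\ii U_J^*\partial_\beta U_J=\int_0^1\U_J(t,0)^*P\,\U_J(t,0)\dd t .$$
By Rellich's theorem \cite[Chapter II]{Ka}, the eigenvalues of $U_J$ can be written as $e^{-\ii\vartheta(\beta)}$ with $\vartheta$ real analytic. The last formula shows that $\min_Jk^2\le\vartheta'\le\max_Jk^2$. So if $\vartheta_1$ belongs to $J_1$ and $\vartheta_2$ to $J_2$, then
$$48R^2\le(\vartheta_2-\vartheta_1)'\le2^{16}R^2 .$$
Let $\mathcal R_{R,p}$ be the set of $\beta$ for which the spectra of $U_{J_1}$ and $U_{J_2}$ are at distance less than $R^{-p}$. There are $O(R^2)$ pairs of eigenvalues. Therefore the part of $\mathcal R_{R,p}$ in a unit interval is covered by $O(R^4)$ intervals of length $O(R^{-p-2})$. It follows that $\limsup_R\mathcal R_{R,p}$ has Hausdorff dimension at most $4/(p+2)$. The non-Diophantine numbers form a set of dimension zero. So does
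$$\mathcal E=\{\beta:\ \beta/2\pi\text{ is not Diophantine}\}\ \cup\ \bigcap_{p\ge1}\limsup_R\mathcal R_{R,p}.$$

Fix $\beta\notin\mathcal E$, and choose $p$ such that $\beta\notin\mathcal R_{R,p}$ for all large dyadic $R$. Put $\Pi'=\Pi_{64R}-\Pi_{16R}$. This is a projection with
$$\one_{32R<|k|\le64R}\le\Pi'\le\one_{16R<|k|\le128R}.$$
Regard $X=\Pi'U^n\Pi_R$ as a map from $\ell^2(J_1)$ to $\ell^2(J_2)$. By Theorem \ref{A2} and Lemma \ref{Ltrunc}, uniformly in $n\in\Z$,
$$U_{J_2}X\approx UX\approx\Pi'U^{n+1}\Pi_R\approx XU\approx XU_{J_1}.$$
Write this relation in eigenbases of $U_{J_1}$ and $U_{J_2}$, and divide each entry by the difference of the two eigenvalues. We obtain $\|X\|\le C_NR^{-N}$ for all $N$, uniformly in $n$. Hence
$$\|\one_{32R<|k|\le64R}U^nu\|\le\|\one_{|k|>R}u\|+C_NR^{-N}\|u\| .$$
Summing as in Section \ref{Seps} gives $\sup_n\|U^nu\|_s\le C\|u\|_s$. \qed

\section{Proof of the lower bounds}

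\subsection{Proof of Theorem \ref{A3}}
In this subsection $U_0=e^{-2\pi\ii(a/q)P}$ and $K=K[v]$. The letter $M$ stands for various quantities of the form $C(q/c)^C$, where $C$ depends only on $m$, $\chi_0$, $\B$, $N$ and the Sobolev indices involved. We say that an operator \emph{has order $\sigma$} if, for every $s$, it maps $H^s$ to $H^{s-\sigma}$ with norm at most $M$.

Let $\Pi$ be the projection on $\ker(U_0-1)$, that is, on the modes in $\mathcal G=\{k:\ q\mid k^2\}$. The set $\mathcal G$ is a subgroup of $\Z$ that contains $q$.

\subsubsection{The commutator}
Put $z_k=y(q(2k+q))$ and $f(k)={\rm sgn}(k)z_k$, and define
$$Z=S^q\,{\rm diag}(z_k),\qquad A=\ii\big(S^qf-(S^qf)^*\big).$$
Then $A$ is self-adjoint and commutes with $U_0$ and $\Pi$. By \eqref{hyp},
$$\Pi Y\Pi=c(Z+Z^*)\Pi .$$
By \eqref{y}, $|f(k)|\le M\la k\ra^{-\rho}$ and $|f(k+1)-f(k)|\le M\la k\ra^{-1-\rho}$. So $A$ has order $-\rho$. Combining
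$$[S^qf,B]=S^q[f,B]+[S^q,B]f$$
with \eqref{key}, we see that $[A,Y]$ has order $-1-2\rho=-2\theta$ and that $[A,Q]$ has order $-2\theta-\rho/2$. Therefore
$$\mathcal C:=U^*AU-A=K^*[A,K]$$
has order $-2\theta$, and $\mathcal C-\ii[Y,A]$ has order $-2\theta-\rho/2$. For $|k|>2q$ a direct computation gives
$$\ii[Z+Z^*,A]e_k=2\,{\rm sgn}(k)\big(|z_{k-q}|^2-|z_k|^2\big)e_k .$$
Inserting \eqref{y}, we conclude that
\begin{equation}\label{pos}
\Pi\mathcal C\Pi-\mu\Lambda^{-2\theta}\Pi\ \text{ has order }-2\theta-\rho/2,\qquad\mu=4\rho\,cq(2q)^{-2\rho}|y_*|^2\ge M^{-1}.
\end{equation}

\subsubsection{Localization in the spectrum}
The estimate \eqref{pos} only concerns the range of $\Pi$, which is not invariant. We compensate with a polynomial in $U$. Let $G_1=\frac1q\sum_{n=0}^{q-1}U^n$. We have
$$\frac1q\sum_{n=0}^{q-1}U_0^n=\Pi,\qquad U^n-U_0^n=\sum_{r<n}U^r(U-U_0)U_0^{n-1-r}.$$
So Theorem \ref{A1} shows that $G_1-\Pi$ has order $-\rho$. Then $G_1(1-G_1)$ has order $-\rho$ too. Fix an integer $r\ge N/\rho$, and put
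$$G=\phi(G_1),\qquad\phi(X)=(1-(1-X)^r)^r .$$
Here $\phi(0)=0$, $\phi(1)=1$, and $X^r(1-X)^r$ divides $\phi(1-\phi)$. Thus $G$ commutes with $U$, the operator $G-\Pi$ has order $-\rho$, and $G-G^2$ has order $-N$.

Let $u=Gw$. Then $(1-\Pi)u=(G-\Pi)u+(G-G^2)w$, so that
$$\|(1-\Pi)u\|_{-\theta}\le M\|u\|_{-\theta-\rho}+M\|w\|_{-N}.$$
Together with \eqref{pos}, this gives
$$(\mathcal Cu,u)\ge\mu\|u\|_{-\theta}^2-M\|u\|_{-\theta}\big(\|u\|_{-\theta-\rho/2}+\|w\|_{-N}\big).$$
For $0<\epsilon<1$ we have $\|u\|_{-\theta-\rho/2}\le\epsilon\|u\|_{-\theta}+\epsilon^{-C}\|u\|_{-N}$. Also $\|u\|_{-N}\le M\|w\|_{-N}$. Taking $\epsilon$ to be a small multiple of $\mu/M$, we arrive at
\begin{equation}\label{vir}
(\mathcal Cu,u)\ge\frac\mu2\|u\|_{-\theta}^2-M\|w\|_{-N}^2,\qquad u=Gw .
\end{equation}

\subsubsection{The recursive inequality}
Take $w=(e_R+\zeta e_{R+q})/\sqrt2$, where $|\zeta|=1$ is chosen so that $(Aw,w)=-|z_R|$. Put
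$$w_n=U^{-n}w,\qquad u_n=Gw_n,\qquad h_n=-(Au_n,u_n).$$
Since $\Pi w=w$, we have $\|u_0-w\|_{-\rho/2}\le MR^{-3\rho/2}$. Hence $h_0\ge|z_R|-MR^{-2\rho}$. Next, $\|u_n\|\le C$, and interpolation gives
$$|h_n|\le M\|u_n\|_{-\rho/2}^2\le M\|u_n\|_{-\theta}^{\rho/\theta}.$$
Finally, $h_{n+1}-h_n=(\mathcal Cu_{n+1},u_{n+1})$ and $\|u_n\|_{-\theta}\le C\|u_{n+1}\|_{-\theta}$. Put $p=2\theta/\rho=2+1/\rho$. By \eqref{vir}, there is one quantity $M_1$ of the form $M$ such that, for $R\ge M_1$,
$$h_0\ge M_1^{-1}R^{-\rho},\qquad|h_n|\le M_1,\qquad h_{n+1}-h_n\ge M_1^{-1}|h_n|^p-M_1\|w_{n+1}\|_{-N}^2 .$$

Suppose that $\|w_n\|_{-N}^2\le\frac12M_1^{-2}h_0^p$ for $1\le n\le T$. By induction,
$$h_{n+1}\ge h_n+(2M_1)^{-1}h_n^p,\qquad0\le n<T .$$
So at most $1+2M_1(2^ih_0)^{1-p}$ of these $n$ satisfy $2^ih_0\le h_n<2^{i+1}h_0$. Only the indices $0\le i\le\log_2(M_1/h_0)$ occur. Summing over $i$ gives $T\le MR^{\rho(p-1)}=MR^{1+\rho}$. Hence some $n$ with $1\le n\le MR^{1+\rho}+1$ satisfies
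$$\|w_n\|_{-N}^2>\tfrac12M_1^{-2}h_0^p\ge M^{-1}R^{-2\theta}.\qquad\qed$$

\subsection{Proof of Theorem \ref{A4}}
Put $g=j^{-\rho}$ and $T=\lceil j^\rho\rceil$, and let $\|u\|_{(N)}=\|\la k-j\ra^N\hat u(k)\|_{\ell^2}$. All constants in this subsection are independent of $j$. Since $j\le\la k\ra\la k-j\ra$,
\begin{equation}\label{small}
\|Bu\|_{(N)}\le j^{-\sigma}|B|_{-\sigma,N}\|u\|_{(N+1)},\qquad0\le\sigma\le1 .
\end{equation}

A \emph{block} consists of $T$ steps $u_{n+1}=U_0K[v_n]u_n$, $0\le n<T$. Within a block put $\tilde u_n=U_0^{-n}u_n$. Then $\tilde u_{n+1}=K_n\tilde u_n$, where
$$K_n=U_0^{-n}K[v_n]U_0^n=1-\ii Y_n+Q_n .$$
The operators $Y_n$ and $Q_n$ obey \eqref{key} without the commutator terms, and
\begin{equation}\label{Yn}
(Y_n)_{k+l,k}=\hat v_n(l)\,y(l(2k+l))\,e^{2\pi\ii\alpha nl(2k+l)} .
\end{equation}
Passing from $\tilde u_T$ to $u_T$ changes neither the weighted norms nor the distance to the circle $\{ze_{j+1}:|z|=1\}$.

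\subsubsection{The resonant block}
Let $\hat v_n(1)=\frac\pi{2T}\,y(2j+1)^{-1}e^{-2\pi\ii\alpha n(2j+1)}$, let $\hat v_n(-1)$ be its conjugate, and let all other coefficients vanish. By \eqref{y}, these $v_n$ lie in a bounded set that is independent of $j$. With $\zeta=e^{4\pi\ii\alpha}\ne1$,
$$(Y_n)_{k+1,k}=\frac\pi{2T}\,\frac{y(2k+1)}{y(2j+1)}\,\zeta^{n(k-j)} .$$
Put $\phi_n=\cos(\frac{\pi n}{2T})e_j-\ii\sin(\frac{\pi n}{2T})e_{j+1}$. By \eqref{key} and \eqref{small},
$$K_n\phi_n=\phi_{n+1}+\zeta^nf_n+O(g^{3/2}),$$
where $f_n\in{\rm span}(e_{j-1},e_{j+2})$, $f_n=O(g)$ and $f_{n+1}-f_n=O(g^2)$. Therefore $\phi_n'=\phi_n+\zeta^nf_n/(\zeta-1)$ satisfies $K_n\phi'_n=\phi'_{n+1}+O(g^{3/2})$. Starting from $u_0=e_j$ and adding up the errors, we get
\begin{equation}\label{rabi}
\tilde u_T=-\ii e_{j+1}+O(g^{1/2}).
\end{equation}

\subsubsection{Iterative Lemma}
\begin{Lem}\label{Liter}
Let $\|u_0\|=1$ and $\|u_0\|_{(N)}\le C_N$ for all $N$. Suppose that the distance $\eta$ from $u_0$ to $\{ze_{j+1}:|z|=1\}$ satisfies $j^{-2}\le\eta\le g^{1/3}$. If $j$ is large, there is a block, with $|v_n|_N\le C_N'$ for all $N$, after which this distance is at most $\eta g^{1/4}$. The $C'_N$ and the lower bound on $j$ depend only on $d$, $\chi_0$ and the $C_N$.
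\end{Lem}

\begin{proof}
Put $j'=j+1$. After multiplication by a phase, $u_0=e_{j'}+r$ with $\|r\|=\eta$ and $|\hat r(j')|\le\eta^2$. Put $\eta'=\eta g^{-1/50}\le1$. We interpolate between $\|r\|$ and $\|r\|_{(100N/\rho)}$ and use $\eta\ge j^{-2}$. This gives, for every $N$,
$$\|r\|_{(N)}\le C\eta^{1-\rho/100}\le C\eta'.$$
For $1\le|l|\le j$ let $\lambda_l=l(2j'+l)$, and define
$$b_{n,l}=\frac{-\ii\,\hat r(j'+l)\,e^{-2\pi\ii\alpha n\lambda_l}}{T\,y(\lambda_l)},\qquad\hat v_n(l)=b_{n,l}+\overline{b_{n,-l}} .$$
The other coefficients of $v_n$ are zero. By \eqref{y}, $|y(\lambda_l)|$ is comparable to $(|l|j)^{-\rho}$. Hence $|v_n|_N\le C\|r\|_{(N+2)}\le C\eta'$.

By \eqref{Yn} and $\lambda_l+\lambda_{-l}=2l^2$, the coefficient of $e_{j'+l}$ in $-\ii\sum_{n<T}Y_ne_{j'}$ is
$$-\hat r(j'+l)+O\Big(T^{-1}|\hat r(j'-l)|\,\Big|\sum_{n<T}e^{4\pi\ii\alpha nl^2}\Big|\Big).$$
By \eqref{dio} the last sum is $O(|l|^{2\nu})$. The modes of $r$ with $|l|>j$ have norm $O(\eta'/j)$. So
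$$u_0-\ii\sum_{n<T}Y_ne_{j'}=e_{j'}+O(\eta^2+g\eta').$$

By Lemma \ref{Lweight}, $\|\tilde u_n\|_{(2)}\le C$. Then \eqref{key} and \eqref{small} give $\|\tilde u_{n+1}-\tilde u_n\|_{(1)}\le Cg\eta'$, and therefore $\|\tilde u_n-e_{j'}\|_{(1)}\le C\eta'$. It follows that $Y_n(\tilde u_n-e_{j'})$ and $Q_n\tilde u_n$ are both $O(g\eta'^2)$. Summing over $n<T$, we obtain
$$\|\tilde u_T-e_{j'}\|\le C(\eta'^2+g\eta')\le C\eta\,g^{1/3-1/25}\le\eta g^{1/4}.\qedhere$$
\end{proof}

We now finish the proof of Theorem \ref{A4}. Start from $e_j$ and apply the resonant block. By \eqref{rabi}, the distance $\eta$ is then at most $g^{1/3}$. Apply Lemma \ref{Liter} repeatedly until $\eta\le j^{-2}$. This takes at most $8/\rho=8(m+1)$ blocks. After each block, Lemma \ref{Lweight} supplies bounds for the weighted norms that are independent of $j$. Since the number of blocks is bounded, all the $v_n$ lie in one bounded set $\B$. \qed

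\subsection{Proof of main Theorems \ref{T1} and \ref{T2}}
Part (1) of Theorem \ref{T1} follows from \eqref{one} and Theorem \ref{A1}. For the other parts we use the potentials \eqref{kick} and the formula \eqref{step}.

{\bf Part (2).} Fix a large $j_0$ with $\sum_{j\ge j_0}j^{-2}<\frac12$. Concatenate the sequences given by Theorem \ref{A4} for $j=j_0,j_0+1,\dots$, and put $v_n=0$ for $n<0$. Then $V\in\mathcal V$. Let $u$ be the solution with $u(-\frac12)=e_{j_0}$. The evolution is unitary, so the errors add up. Hence there are times $t_j\to\infty$ with $t_j\le Cj^{1+\rho}$ and $|(u(t_j),e_j)|\ge\frac12$. Thus $\|u(t_j)\|_s\ge j^s/2\ge c_st_j^{\kappa s}$ with $c_s>0$.

{\bf Part (3).} We take $v_n=v$ for all $n$, and put $U=U_0K[v]$. We claim that $v$ can be chosen so that the following holds for every $N\ge2$. Along a sequence $R\to\infty$, there are $n$, $f$ and a unit vector $w$ supported in $k\ge R$ with
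\begin{equation}\label{claim}
1\le n\le R^{1+\rho+o(1)},\qquad\|f\|_N=1,\qquad|(U^nf,w)|\ge R^{-\theta-o(1)} .
\end{equation}
If $\alpha=a/q$, take $v=2\cos qx$. Then \eqref{claim} follows from Theorem \ref{A3} by duality.

If $\alpha$ is a Liouville number, choose reduced fractions $a_i/q_i$ with
$$q_1\ge2,\qquad q_{i+1}>q_i^{\,i^3+2},\qquad|\alpha-a_i/q_i|\le q_i^{-i^3}.$$
Let $v=2\sum_{i\ge1}q_i^{-i}\cos q_ix$. Its partial sums $v^{(i)}$ form a bounded set in $C^\infty(\T)$. Since $q_{i-1}^2<q_i$, the function $v^{(i)}$ satisfies \eqref{hyp} with $q=q_i$ and $c=q_i^{-i}$. Apply Theorem \ref{A3} to
$$U_i=e^{-2\pi\ii(a_i/q_i)P}K[v^{(i)}],\qquad R=q_i^{\,i^2}.$$
Here $M=R^{o(1)}$ as $i\to\infty$, so we obtain \eqref{claim} with $U_i$ in place of $U$. By \eqref{Kv}, $\|K[v]-K[v^{(i)}]\|\le C\sup|v-v^{(i)}|$. Hence $\|U-U_i\|_{H^2\to H^0}\le CR^{-i}$. By Theorem \ref{A1} and $n\le R^2$,
$$\|(U^n-U_i^n)f\|\le\sum_{r<n}\|(U-U_i)U_i^rf\|\le Cn^3R^{-i}\le CR^{6-i}.$$
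This proves \eqref{claim} for $U$.

From \eqref{claim} we get $\|U^nf\|_s\ge R^{s-\theta-o(1)}$. Thus, if $0<b<\kappa(s-\theta)$, then
$$\sup_{n\ge1}n^{-b}\|U^n\|_{H^N\to H^s}=\infty\qquad\text{for every }N.$$
So the operators $n^{-b}U^n:C^\infty(\T)\to H^s$ are not equicontinuous. By the Banach--Steinhaus theorem, $\sup_nn^{-b}\|U^nf\|_s=\infty$ for a residual set of $f\in C^\infty(\T)$. Intersect these sets over all rational pairs $(s,b)$ as above. Since $\kappa\theta<1$, this gives (3) whenever $\kappa s\ge1$. For $\kappa s<1$, (3) follows from the conservation of the $L^2$ norm.

Theorem \ref{T2} follows from Section \ref{Seps} and part (3). \qed

\section{Some technical lemmata}

\begin{Lem}\label{Lone}
Let $V\in\mathcal V$ have zero mean in $x$. Then \eqref{one} holds. It also holds for $\U_J$ on $\ell^2(J)$, uniformly in $J$.
\end{Lem}

\begin{proof}
The operator $K(t)=K(t,t_0)$ solves $\ii\dot K=WK$ with $K(t_0)=1$, where
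$$W_{k+l,k}(t)=\hat V(t,l)\,e^{\ii(D(t)-D(t_0))l(2k+l)}.$$
The family $W(t)$ is bounded in $\M^0$. By the Dyson series, so is $K(t)$. Let $\tilde Y(t)=\int_{t_0}^tW$. Its diagonal vanishes. For $l\ne0$, Lemma \ref{Lvdc} and the inequality $\la k\ra\le\la l\ra\la2k+l\ra$ give
$$|\tilde Y_{k+l,k}|\le C_N\la l\ra^{-N}\la2k+l\ra^{-\rho}\le C_N\la l\ra^{1-N}\la k\ra^{-\rho}.$$
So $\tilde Y$ is bounded in $\M^{-\rho}$. An integration by parts yields
$$K(t)-1=-\ii\tilde Y(t)K(t)+\int_{t_0}^t\tilde YWK,$$
which is bounded in $\M^{-\rho}$. Truncation to $J$ does not increase any entry of $W$ or $\tilde Y$, so the same proof applies to $\U_J$.
\end{proof}

\begin{Rem}\label{dim}
On the standard torus of any dimension, define $\M^\sigma$ in the same way, with $P=-\Delta$ and $\Lambda=(1+P)^{1/2}$. Put $B(t)=\ii\int_{t_0}^t[W,\Lambda^{2s}]$ and $\lambda=|k+l|^2-|k|^2$. By Lemma \ref{Lvdc},
$$|B_{k+l,k}|\le C_N\la l\ra^{-N}\la k\ra^{2s-2}\la\lambda\ra^{1-\rho}.$$
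Since $|\lambda|\le C\la l\ra^2\la k\ra$, we have $B\in\M^{2s-1-\rho}$. Moreover,
$$K^*\Lambda^{2s}K-\Lambda^{2s}=K^*BK-\ii\int_{t_0}^tK^*[W,B]K .$$
So this operator lies in $\M^{2s-1-\rho}$, which is all that was used of \eqref{comm}, and Theorem \ref{T1}(1) follows. Parts (2) and (3) follow by taking potentials that depend on one space variable.
\end{Rem}

\begin{Lem}\label{Ltrunc}
If $I\subset J$ and ${\rm dist}(I,\Z\setminus J)\ge L$, then $\|(U^{\pm1}-U_J^{\pm1})\one_I\|\le C_NL^{-N}$ for every $N$.
\end{Lem}

\begin{proof}
By Duhamel's formula,
$$(U-U_J)\one_I=-\ii\int_0^1\U(1,t)\,\one_{\Z\setminus J}V(t)\,\U_J(t,0)\one_I\dd t .$$
The family $V(t)\U_J(t,0)$ is bounded in $\M^0$, which gives the estimate. For the inverse, run the time backwards.
\end{proof}

\begin{Lem}\label{Lweight}
For $v\in\B$, $j\ge1$ and $N\ge1$,
$$\|K[v]u\|_{(N)}\le(1+C_Nj^{-\rho})\|u\|_{(N)} .$$
In particular, during a block with potentials in $\B$, the norm $\|\cdot\|_{(N)}$ grows at most by a factor independent of $j$.
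\end{Lem}

\begin{proof}
Let $K=K[v]$ and $\omega(k)=\la k-j\ra^{2N}$. By \eqref{key}, for every $N'$,
$$|[\omega,K]_{k+l,k}|\le C\la l\ra^{-N'}\la k-j\ra^{2N-1}\la k\ra^{-\rho}\le Cj^{-\rho}\la l\ra^{-N'}\la k-j\ra^{2N}.$$
Hence
$$\|Ku\|_{(N)}^2-\|u\|_{(N)}^2=([\omega,K]u,Ku)\le Cj^{-\rho}\|u\|_{(N)}\|Ku\|_{(N)},$$
and the claim follows.
\end{proof}

\section{Oscillatory integrals near a zero of the dispersion}\label{Sosc}

We begin with a form of van der Corput's lemma.

\begin{Lem}\label{Lvdc}
Let $\Phi$ be real and smooth on a compact interval $I_0$. Suppose that the zeros of $\Phi'$ have order at most $m$, and let $\mathcal Z$ be the set of these zeros. For every interval $I\subset I_0$ and $\lambda\ne0$,
$$\Big|\int_Iae^{\ii\lambda\Phi}\Big|\le C\|a\|_{C^1}\la\lambda\ra^{-\rho}.$$
If moreover ${\rm dist}(I,\mathcal Z)\ge\delta$ with $0<\delta\le1$, the integral is at most $C\|a\|_{C^1}|\lambda|^{-1}\delta^{-m}$.
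\end{Lem}

\begin{proof}
If $\mathcal Z$ is empty, integrate by parts once. Otherwise
$$|\Phi'|\ge c\,{\rm dist}(\cdot,\mathcal Z)^m,\qquad|\Phi''/\Phi'|\le C/{\rm dist}(\cdot,\mathcal Z),$$
and one integration by parts gives the second bound. For the first bound we may assume $|\lambda|\ge1$. Estimate the integral trivially on the $\delta$-neighborhood of $\mathcal Z$, use the second bound elsewhere, and take $\delta=|\lambda|^{-\rho}$.
\end{proof}

From here on $m\ge1$.

\begin{Lem}\label{Literated}
Let $r\ge2$, let $a_1,\dots,a_r\in C^1_c(-1,1)$, and let $|\lambda_1|,|\lambda_2|\ge\lambda\ge1$. For any real $\lambda_3,\dots,\lambda_r$,
$$\Big|\int_{\tau_1<\dots<\tau_r}\prod_{i=1}^ra_i(\tau_i)e^{\ii\lambda_i\tau_i^{m+1}}\dd\tau\Big|\le\frac{C^r}{(r-2)!}\,\lambda^{-3\rho/2}\prod_{i=1}^r\|a_i\|_{C^1}.$$
\end{Lem}

\begin{proof}
Normalize $\|a_i\|_{C^1}=1$, and put $F(\tau)=\int_{-1}^\tau a_1(\tau_1)e^{\ii\lambda_1\tau_1^{m+1}}\dd\tau_1$. By Lemma \ref{Lvdc}, $F=O(\lambda^{-\rho})$ everywhere. Moreover, $F=O(\lambda^{-1}\delta^{-m})$ on $\tau\le-\delta$, and $F=F(1)+O(\lambda^{-1}\delta^{-m})$ on $\tau\ge\delta$. Splitting the $\tau_2$-integral at $\pm\delta$, we get, for every $\tau$,
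$$\Big|\int_{-1}^{\tau}a_2(\tau_2)e^{\ii\lambda_2\tau_2^{m+1}}F(\tau_2)\dd\tau_2\Big|\le C\big(\delta\lambda^{-\rho}+\lambda^{-1}\delta^{-m}+\lambda^{-2\rho}\big).$$
Take $\delta=\lambda^{-\rho/2}$. Then $\lambda^{-1}\delta^{-m}=\lambda^{-(m+2)\rho/2}$, so the right side is $O(\lambda^{-3\rho/2})$. The remaining variables range over a simplex of volume $2^{r-2}/(r-2)!$.
\end{proof}

\begin{Lem}\label{Lkey}
The estimates \eqref{key} hold uniformly for $v\in\B$.
\end{Lem}

\begin{proof}
The term of order $r$ in the Dyson series of \eqref{Kv} has entries
$$K^{(r)}_{k+l,k}=(-\ii)^r\sum_{l_1+\dots+l_r=l}\hat v(l_1)\cdots\hat v(l_r)\,I(k),$$
where all $l_i\ne0$ and, for real $\xi$,
$$I(\xi)=\int_{\tau_1<\dots<\tau_r}e^{\ii\varphi}\prod_i\chi_0(\tau_i)\dd\tau,\qquad\varphi=\sum_il_i(2\xi+b_i)\tau_i^{m+1}.$$
Here $b_i=l_i+2(l_1+\dots+l_{i-1})$. We have $K^{(1)}=-\ii Y$ and $Q=\sum_{r\ge2}K^{(r)}$.

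Let $r\ge2$ and $\ell=\sum|l_i|$, so that $|b_i|\le2\ell$. If $|\xi|\ge2\ell$, then $|l_i(2\xi+b_i)|\ge|\xi|$ for all $i$. By Lemma \ref{Literated},
$$|I(\xi)|\le C^r|\xi|^{-3\rho/2}/(r-2)!\,.$$
Since $\varphi$ is homogeneous of degree $m+1$ in $(\tau_1,\dots,\tau_r)$,
$$\xi\partial_\xi e^{\ii\varphi}=\rho\sum_i\tau_i\partial_{\tau_i}e^{\ii\varphi}-\ii\sum_il_ib_i\tau_i^{m+1}e^{\ii\varphi}.$$
The vector field $\sum_i\tau_i\partial_{\tau_i}$ is tangent to every face $\tau_i=\tau_{i+1}$, so integration by parts produces no boundary terms. Thus $\xi I'(\xi)$ is a sum of $r$ integrals of the same form as $I(\xi)$. In the $i$-th of them, the factor $\chi_0(\tau_i)$ is replaced by
$$-\rho\,\partial_{\tau_i}\big(\tau_i\chi_0(\tau_i)\big)-\ii\,l_ib_i\tau_i^{m+1}\chi_0(\tau_i).$$
The $C^1$ norms of these new factors add up to $O(\ell^2)$. Applying Lemma \ref{Literated} again, we find for $|k|>2\ell$ that
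\begin{equation}\label{Ik}
|I(k)|+\la k\ra\,|I(k+1)-I(k)|\le\frac{C^r\ell^2}{(r-2)!}\,\la k\ra^{-3\rho/2}.
\end{equation}
For $|k|\le2\ell$, \eqref{Ik} follows from the trivial bound $|I|\le C^r/r!$, because $1+3\rho/2\le2$.

For any matrix $B$ we have $[S,B]_{k+1+l,k}=B_{k+l,k}-B_{k+1+l,k+1}$. Also, both $\ell$ and $\la l\ra$ are at most $\prod_i\la l_i\ra$. So \eqref{Ik} gives
$$|K^{(r)}|_{-3\rho/2,N}+|[S,K^{(r)}]|_{-1-3\rho/2,N}\le C_N\frac{C^r|v|_{N+2}^r}{(r-2)!}.$$
Summing over $r\ge2$ proves the estimate for $Q$. For $r=1$ the same argument applies, with Lemma \ref{Lvdc} in place of Lemma \ref{Literated} and $\rho$ in place of $3\rho/2$. This proves the estimate for $Y$.
\end{proof}

\end{document}
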